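\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The $L^p(\R^2)$ dichotomy for convex bases]{A short proof of the $L^p(\R^2)$ dichotomy for homothecy invariant convex bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the geometric maximal operator of a homothecy invariant collection of convex sets in the plane is bounded on $L^p(\R^2)$ either for all $p>1$ or for no finite $p$. The required Kakeya-type sets are built from randomly shifted periodic strips, and their size is read off from one quadratic recursion. The proof uses no sticky maps, no percolation theorem, and no earlier result on lacunary or Cantor sets of directions.
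\end{abstract}

\maketitle

\section{Introduction}

A collection $\cB$ of sets of positive finite measure in $\R^2$ determines the \emph{geometric maximal operator}
$$M_\cB f(z)=\sup_{z\in R\in\cB}\frac1{|R|}\int_R|f|\;.$$
We call $\cB$ \emph{homothecy invariant} if it is closed under translations and positive dilations. The axis-parallel rectangles, for instance, give the \emph{strong maximal operator} $M_S$, and the rectangles oriented in a prescribed set of directions give a \emph{directional maximal operator}.

In the standard examples the range of boundedness is as large or as small as it can be. A directional maximal operator is bounded on $L^p(\R^2)$ for every $p>1$ if the directions are lacunary (Nagel, Stein, and Wainger \cite{nsw}) or lacunary of finite order (Sj\"ogren and Sj\"olin \cite{sjsj}). It is bounded for no finite $p$ if the slopes form the ternary Cantor set (Bateman and Katz \cite{bk}). The following theorem, which is the main result of Hagelstein and Stokolos \cite{hs}, says that nothing in between can occur.

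\begin{thm}\label{t1}
Suppose that $\cB$ is a nonempty homothecy invariant collection of convex subsets of $\R^2$, each of positive finite measure. Then $M_\cB$ is bounded on $L^p(\R^2)$ either for all $p\in(1,\infty]$ or for no $p\in[1,\infty)$.
\end{thm}

The argument in \cite{hs} takes both of its halves from Bateman's paper \cite{bateman} on directional maximal operators. In particular it uses his construction of Kakeya-type sets by pruned dyadic trees, sticky maps, and percolation. Hagelstein, Radillo-Murguia, and Stokolos \cite{hrs} later found an error in that construction, repaired it under a separation hypothesis, and listed Theorem \ref{t1} among the results to be regarded as provisional. In a recent monograph, Kroc, Lee, and Pramanik \cite{klp} establish the dichotomy for directional operators by means of a new pruning procedure, a modified notion of stickiness, and a new randomization. Our purpose is to prove Theorem \ref{t1}, which contains the directional dichotomy, directly and without this machinery.

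We also recover the application to differentiation of integrals given in \cite{hs}. The collection $\cB$ \emph{differentiates} $f$ if, for a.e.\ $z$, the averages of $f$ over members of $\cB$ containing $z$ tend to $f(z)$ as their diameters tend to $0$. It is a \emph{density basis} if it differentiates the characteristic function of every measurable set.

\begin{cor}\label{cor1}
If the collection $\cB$ in Theorem \ref{t1} is a density basis, then for each $p\in(1,\infty]$ the operator $M_\cB$ is bounded on $L^p(\R^2)$ and $\cB$ differentiates every function in $L^p(\R^2)$.
\end{cor}

We record the shape of each convex set by an interval of slopes, and ask whether these intervals contain tall binary trees with well separated branches. Two observations make the proof short. First, the absence of such trees implies boundedness \emph{however much separation is demanded} (Lemma \ref{l2}). So in the remaining case we may let the separation grow with the height. Second, with that much separation there is no need to assign slopes to individual tubes. One can form a set from periodic strips by unions and intersections, compute its density exactly, and then check that most of its points are centers of parallelograms that it contains (Lemma \ref{l1}).

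Several ideas come from earlier work. The use of trees, of a random construction, and of the competing sizes $1/N$ and $(\log N)/N$ is due to Bateman and Katz \cite{bk,bateman}. Our recursion is the classical one for the survival probability of a critical branching process, and takes the place of their appeal to Lyons \cite{lyons}. The encoding of shapes by intervals is a non-dyadic form of that in Gauvan \cite{gauvan} and in \cite{hs}, and the importance of separation was brought out in \cite{hrs,klp}. The Fourier analysis in Lemma \ref{l2} is a version of Alfonseca's almost-orthogonality principle \cite{alf}. We prove it in full, using the frequency decomposition of \cite{nsw} and a bootstrap of the kind that Carbery \cite{carbery} credits to Christ (see also \cite{pr}), with a truncation in place of interpolation.

\section{Proof of Theorem \ref{t1}}

We write $\|M\|_p$ for the norm of an operator $M$ on $L^p(\R^2)$. The proof assumes three classical facts.
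\begin{enumerate}
\item[(i)] (John \cite{john}) If $R\subset\R^2$ is convex and $0<|R|<\infty$, there are a point $c$ and an open ellipse $D$ centered at $0$ with $c+D\subset R\subset c+2\overline D$.
\item[(ii)] (Jessen, Marcinkiewicz, and Zygmund \cite{jmz}) $\|M_S\|_p<\infty$ for $p>1$.
\item[(iii)] (Marcinkiewicz, see \cite[Chapter IV]{stein}) If $m$ is smooth off the coordinate axes and $|\xi^j\eta^k\partial_\xi^j\partial_\eta^km(\xi,\eta)|\le1$ for $j,k\in\{0,1\}$, then $m$ is a Fourier multiplier on $L^p(\R^2)$ of norm at most $C_p$ for $1<p<\infty$.
\end{enumerate}

All intervals below are compact and of positive length, and $\lambda I$ is the interval concentric with $I$ and $\lambda$ times as long. To $I=[\omega-w,\omega+w]$ we attach the parallelogram
$$P_I=\{(x,y):|x|\le1,\ |y-\omega x|\le w\}\;.$$
If $I\subset J$, then $P_I\subset P_J$, and $\lambda I\subset\lambda J$ for $\lambda\ge1$. For a family $\cF$ of intervals we put
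$$M_\cF f(z)=\sup_{I\in\cF,\ r>0}\frac1{|rP_I|}\int_{z+rP_I}|f|\;,$$
with $M_\emptyset=0$.

Let $R\in\cB$. By completing the square, the ellipse in (i) can be written as $D=\{x^2+(y-\omega x)^2/w^2<4\rho^2\}$ with $w,\rho>0$. For $I=[\omega-w,\omega+w]$ we then have
$$c+\rho P_I\subset R\subset c+4\rho P_I\;.$$
Thus $R\subset z+8\rho P_I$ for each $z\in R$. Conversely, every $z+rP_I$ lies in a homothetic copy of $R$ of at most $16$ times its measure. If $\cF$ is the family of the intervals $I$ obtained from all $R\in\cB$, it follows that
\begin{equation}\label{e:comp}
\tfrac1{16}M_\cF f\le M_\cB f\le64M_\cF f\;.
\end{equation}
It is therefore enough to study the operators $M_\cF$.

For a finite nonempty family $\cT$ of intervals, let $[\cT]$ be the smallest interval containing all of its members. Let $\lambda\ge1$. A \emph{$\lambda$-separated tree of height $0$} is a family consisting of one interval. A \emph{$\lambda$-separated tree of height $n+1$} is a union $\cT_0\cup\cT_1$ of two $\lambda$-separated trees of height $n$ such that
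$$\lambda[\cT_0]\cap\lambda[\cT_1]=\emptyset\;.$$

\begin{lem}\label{l1}
Let $N\ge3$, and let $\cT$ be a $2N^2$-separated tree of height $N$. Then there is a compact set $E\subset\R^2$ with
$$\left|\left\{M_\cT\chi_E\ge\tfrac18\right\}\right|>\frac{\log N-1}{4}\,|E|\;.$$
\end{lem}

\begin{proof}
For $0\le x\le\frac12$ define $q_n=q_n(x)\in(0,1]$ by
$$q_0=1,\qquad q_{n+1}=q_n-xq_n^2\;.$$
The difference $1/q_{n+1}-1/q_n=x/(1-xq_n)$ lies between $x$ and $2x$, so
\begin{equation}\label{e:q}
\frac1{1+2nx}\le q_n(x)\le\frac1{1+nx}\;.
\end{equation}

We claim that to each $\lambda$-separated tree $\cT$ of height $n$ one can attach a random closed set $K\subset\R^2$ with the following property. If
$$K'=\{z: z+P_I\subset K\text{ for some }I\in\cT\}\subset K\;,$$
then for every $z=(x,y)$ with $0\le x\le\frac12$,
\begin{equation}\label{e:claim}
\Pr(z\in K)=q_n(x)\qquad\text{and}\qquad\Pr(z\in K\setminus K')\le\frac{2n}\lambda\;.
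\end{equation}

For $n=0$ take $K=\R^2$. Now let $\cT=\cT_0\cup\cT_1$ have height $n+1$, and let $K_0,K_1$ be independent random sets attached to $\cT_0,\cT_1$. Write $J_i=[\cT_i]=[\omega_i-w_i,\omega_i+w_i]$, labeled so that $\omega_0<\omega_1$. Separation means that
$$d:=\omega_1-\omega_0>\lambda(w_0+w_1)\;.$$
Choose $u$ uniformly in $[0,1]$, independently of $K_0$ and $K_1$, and put $\ell_i(x,y)=u+(y-\omega_ix)/d$. The sets
$$U_0=\left\{\ell_0\in[0,\tfrac12]+\Z\right\},\qquad U_1=\left\{\ell_1\in[\tfrac12,1]+\Z\right\}$$
are periodic unions of strips of slopes $\omega_0$ and $\omega_1$. We define
$$K=(K_0\cap U_0)\cup(K_1\cap U_1)\;.$$

Modulo $1$, the number $\ell_0(z)$ is uniformly distributed, and $\ell_1(z)=\ell_0(z)-x$. Hence $\Pr(z\in U_i)=\frac12$ and $\Pr(z\in U_0\cap U_1)=x$. By independence and inclusion-exclusion,
$$\Pr(z\in K)=\tfrac12q_n+\tfrac12q_n-xq_n^2=q_{n+1}\;.$$
Next let $U_i'=\{z:z+P_{J_i}\subset U_i\}$. On $z+P_{J_i}$ the function $\ell_i$ stays within $w_i/d$ of $\ell_i(z)$, so $\Pr(z\in U_i\setminus U_i')\le2w_i/d$. Since $P_I\subset P_{J_i}$ for all $I\in\cT_i$, we have $K_i'\cap U_i'\subset K'$. So a point of $K\setminus K'$ lies, for some $i$, in $U_i\cap(K_i\setminus K_i')$ or in $U_i\setminus U_i'$. Therefore
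$$\Pr(z\in K\setminus K')\le\sum_{i=0}^1\left(\frac12\cdot\frac{2n}\lambda+\frac{2w_i}d\right)\le\frac{2(n+1)}\lambda\;,$$
and the claim is proved.

Now take $n=N$ and $\lambda=2N^2$. Choose $L$ with $[\cT]\subset[-L,L]$, and set
$$H=K'\cap\left([0,\tfrac12]\times[-L,L]\right),\qquad E=K\cap\left([\tfrac14,\tfrac12]\times[-2L,2L]\right).$$
If $z\in H$, then some $z+P_I$ with $I\in\cT$ lies in $K\cap\{|y|\le2L\}$, and one eighth of this parallelogram lies over $[\frac14,\frac12]$. Thus $M_\cT\chi_E\ge\frac18$ on $H$.

The conditions $z\in K$ and $z\in K'$ are closed jointly in $z$ and the finitely many variables $u$ used, so Fubini's theorem applies. By \eqref{e:q} and \eqref{e:claim},
\begin{align*}
\mathbb E|E|&\le4L\int_{1/4}^{1/2}\frac{dx}{1+Nx}\le\frac{4L}N\;,\\
\mathbb E|H|&\ge2L\int_0^{1/2}\left(\frac1{1+2Nx}-\frac1N\right)dx>\frac LN(\log N-1)\;.
\end{align*}
Hence some outcome satisfies $|H|>\frac14(\log N-1)|E|$.
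\end{proof}

\begin{lem}\label{l2}
Let $\lambda\ge1$, $N\ge0$, and $1<p<\infty$. There is a constant $B_N=B_N(p,\lambda)$ such that $\|M_\cF\|_p\le B_N$ for every family $\cF$ that contains no $\lambda$-separated tree of height $N$.
\end{lem}

\begin{proof}
Averages over $z+rP_I$ are continuous in the endpoints of $I$. Passing to a countable dense subfamily and using monotone convergence, we may assume that $\cF$ is finite. Then $\|M_\cF\|_p<\infty$ by (ii), because each $P_I$ is a shear of an axis-parallel rectangle. Throughout, $C$ depends only on $p$ and $\lambda$.

We induct on $N$. If $N=0$, then $\cF$ is empty and $B_0=0$. Suppose that $B_N$ exists and that $\cF$ contains no $\lambda$-separated tree of height $N+1$. As $\cT$ runs over the $\lambda$-separated trees of height $N$ in $\cF$, the intervals $\lambda[\cT]$ meet pairwise. Hence some point $\theta$ lies in all of them. The shear $(x,y)\mapsto(x,y-\theta x)$ carries $P_I$ to $P_{I-\theta}$, so we may assume that $\theta=0$.

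Let $\delta=1/(4\lambda)$. For each $a\in\{\pm(1+\delta)^k:k\in\Z\}$ put
$$J_a=\big[a-2\delta|a|,\ a+2\delta|a|\big],\qquad\cF_a=\{I\in\cF:I\subset J_a\}\;.$$
Since $0\notin\lambda J_a$, the family $\cF_a$ contains no $\lambda$-separated tree of height $N$, and so
\begin{equation}\label{e:ind}
\|M_{\cF_a}\|_p\le B_N\;.
\end{equation}

Fix a smooth function $\beta$, compactly supported in $\R\setminus\{0\}$, with $\beta(s)=1$ for $\frac14\le|s|\le4$. Given a nonnegative $f\in L^2\cap L^p$, define
$$\widehat{f_a}(\xi,\eta)=\beta\Big(\frac\xi{a\eta}\Big)\widehat f(\xi,\eta),\qquad G=\Big(\sum_a|f_a|^2\Big)^{1/2}.$$
The supports of these multipliers have bounded overlap, so (iii) applies to $C^{-1}\sum_a\pm\beta(\xi/(a\eta))$ for every choice of signs. Khinchin's inequality then gives $\|G\|_p\le C\|f\|_p$. We will show that
\begin{equation}\label{e:point}
M_\cF f\le CM_S(f+G)+C\sup_aM_{\cF_a}f_a\;.
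\end{equation}

Let $I=[\omega-w,\omega+w]\in\cF$ and $r>0$. If $w\ge\delta|\omega|$, then $P_I$ lies in an axis-parallel rectangle of measure at most $(1+\delta^{-1})|P_I|$, so the average of $f$ over $z+rP_I$ is at most $CM_Sf(z)$. If $w<\delta|\omega|$, choose $a$ with $1\le a/\omega<1+\delta$. Then $I\in\cF_a$. Fix a Schwartz function $\phi\ge\chi_{[-1,1]}$ on $\R$ with $\widehat\phi$ supported in $[-1,1]$. The average of $f$ over $z+rP_I$ is at most $Af(z)$, where $A$ is convolution with
$$\frac1{r^2w}\,\phi\Big(\frac xr\Big)\,\phi\Big(\frac{y-\omega x}{rw}\Big)\;.$$
The decay of $\phi$ gives $|Ag|\le CM_{\cF_a}g$ for all $g$, and the multiplier of $A$ is $\widehat\phi(r(\xi+\omega\eta))\,\widehat\phi(rw\eta)$.

Fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and let $A_0$ be the operator whose multiplier is that of $A$ times $\psi(r\omega\eta)$. This multiplier equals $m(r\xi,r\omega\eta)$, where
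$$m(s,t)=\widehat\phi(s+t)\,\widehat\phi(tw/\omega)\,\psi(t)\;.$$
As $w<|\omega|$, the support and the derivatives of $m$ are bounded independently of $I$. So the inverse Fourier transform of $m$ is at most $C(1+|x|+|y|)^{-3}$ in modulus, and $|A_0g|\le CM_Sg$ for all $g$. Wherever the multiplier of $A-A_0$ is nonzero we have $|\xi+\omega\eta|\le1/r\le\frac12|\omega\eta|$, which forces $\beta(\xi/(a\eta))=1$. Thus $(A-A_0)(f-f_a)=0$, and
$$Af=A_0(f-f_a)+Af_a\le CM_S(f+G)+CM_{\cF_a}f_a\;.$$
This proves \eqref{e:point}.

Finally, let $\varepsilon>0$ and $g_a=|f_a|\chi_{\{|f_a|>\varepsilon G\}}$. Then $|f_a|\le\varepsilon G+g_a$, so
$$\sup_aM_{\cF_a}f_a\le\varepsilon M_\cF G+\Big(\sum_a(M_{\cF_a}g_a)^p\Big)^{1/p}.$$
At each point at most $\varepsilon^{-2}$ of the functions $g_a$ are nonzero, and none exceeds $G$. Hence $\sum_a\|g_a\|_p^p\le\varepsilon^{-2}\|G\|_p^p$. Taking $L^p$ norms in \eqref{e:point} and using (ii) and \eqref{e:ind}, we obtain
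$$\|M_\cF\|_p\le C\big(1+\varepsilon\|M_\cF\|_p+\varepsilon^{-2/p}B_N\big)\;,$$
with $C$ independent of $\varepsilon$. Choose $\varepsilon=1/(2C)$. Since $\|M_\cF\|_p$ is finite, the middle term can be absorbed on the left, and we may take $B_{N+1}=2C(1+(2C)^{2/p}B_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\cF$ be as in \eqref{e:comp}. If $\cF$ contains a $2N^2$-separated tree of height $N$ for every $N\ge3$, then Lemma \ref{l1} gives $\|M_\cF\|_p^p\ge8^{-p}(\log N-1)/4$ for all such $N$. So $M_\cB$ is unbounded for every $p\in[1,\infty)$. Otherwise Lemma \ref{l2} applies for some $N$ with $\lambda=2N^2$, and $M_\cB$ is bounded for every $p\in(1,\infty)$. Boundedness for $p=\infty$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The interiors of the members of $\cB$ form a density basis $\cB^\circ$, for which \eqref{e:comp} holds with the same $\cF$. By a theorem of Busemann and Feller \cite{bf} (see \cite[Chapter III]{guzman}), a homothecy invariant density basis $\cB^\circ$ of bounded open sets satisfies $|\{M_{\cB^\circ}\chi_E>\alpha\}|\le C_\alpha|E|$ for all $\alpha\in(0,1)$ and all bounded measurable $E$. With $\alpha<1/128$, Lemma \ref{l1} now rules out the first case in the preceding proof. So $M_\cB$ is bounded for all $p>1$. Differentiation follows as usual, by approximation with continuous functions when $p<\infty$ and by localization when $p=\infty$.
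\end{proof}

\end{document}
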